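\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\teta}{\vartheta}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\fre}{\mathfrak e}
\newcommand{\frf}{\mathfrak f}
\newcommand{\sft}{\mathsf t}
\newcommand{\sfu}{\mathsf u}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\AC}{\mathrm{AC}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\rmJ}{\mathrm J}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[A short proof of convergence to BV solutions]
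{A short proof of the convergence to\\ Balanced Viscosity solutions
in Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mielke, Rossi and Savar\'e showed that viscous regularizations of a
rate-independent system in a Banach space converge to Balanced
Viscosity solutions.

We give a short, self-contained proof under their hypotheses. It also
yields the convergence of the time-discrete scheme, and hence the
existence of solutions.

The chain rule along jumps is replaced by a stopping-time argument,
the chain rule between jumps by an averaged difference quotient, and
the lower semicontinuity theory by an inequality between pairs of
points that is preserved by uniform convergence.
\end{abstract}

\maketitle

\section{Introduction}

Let $V$ be a Banach space and $\cE_t$ a time-dependent energy on $V$,
possibly nonsmooth and nonconvex. We study the limit $\eps\downarrow0$ in
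\begin{equation}\label{eq:dne}
 \partial\Psi_\eps(\dot u_\eps(t))+\partial\cE_t(u_\eps(t))\ni0,
 \qquad \Psi_\eps(v):=\Psi(v)+\eps^{-1}F(\eps\|v\|),
\end{equation}
where $\Psi$ is positively $1$-homogeneous and $F$ is superlinear. The
potential $\Psi$ need not control the norm: a typical choice is the
$L^1$-norm on $V=L^2(\Omega)$. Limit curves may therefore jump, and may
fail to be differentiable even where they are continuous.

\subsubsection*{\bfseries Balanced Viscosity solutions}
Mielke, Rossi and Savar\'e \cite{MRS16} described these limits in terms
of the distance $\fre_t(u)$ between $-\partial\cE_t(u)$ and
$\partial\Psi(0)$. A \emph{Balanced Viscosity} (BV) solution satisfies
$\fre_t(u(t))=0$ outside its jump set, together with an energy balance.
In this balance a jump at time $t$ costs the infimum of
\[
 \int\big(\Psi(\dot\teta)+\fre_t(\teta)\|\dot\teta\|\big)\dd r
\]
over the paths $\teta$ joining its endpoints. Their main theorem
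\cite[Thm.~3.9]{MRS16} says that BV solutions exist, and that solutions
of \eqref{eq:dne} converge to them along subsequences, together with
their energy and dissipation. (We follow the numbering of the 2013
preprint of \cite{MRS16}.)

\subsubsection*{\bfseries Earlier proofs}
The vanishing-viscosity method by time rescaling was introduced in
\cite{EM}, and developed in finite dimensions in \cite{MRS09,MRS12}.
For metric spaces see \cite{MRS12b}.

In \cite{MRS16} the upper energy estimate comes from two compactness
and semicontinuity results, one for rescaled curves and one in the
original time (Props.~7.1 and~7.3). They are linked by a blow-up at each
jump and by a weak limit of dissipation measures. For the lower
estimate one shows that optimal transitions exist (Thm.~3.5) and inserts
them in the jumps of the limit curve (Prop.~4.7). To the resulting curve
one applies a parameterized chain rule (Thm.~4.4), which rests in turn on
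the chain rules of \cite{AGS,MRS13}. The existence of viscous solutions
is taken from \cite{MRS13}.

The later work \cite{MR} on multi-rate systems also passes through
parameterized solutions, and isolates their chain rule as a hypothesis.
We know of no other proof under the assumptions of \cite{MRS16}.

\subsubsection*{\bfseries The present approach}
We use two facts about $\fre$: it is lower semicontinuous, and on energy
sublevels
\begin{equation}\label{eq:intro}
 \cE_t(u)-\cE_t(v)\le(1+o(1))\Psi(v-u)+\fre_t(u)\|v-u\|
 \qquad\text{as }\|v-u\|\to0 .
\end{equation}
The proof has three steps.
\begin{enumerate}[(1)]
\item Along a jump transition, we apply \eqref{eq:intro} between the
successive times at which $\fre$ has dropped by a fixed factor. This
shows that the cost bounds the energy drop.
\item Between large jumps, we apply \eqref{eq:intro} to $u(r-h)$ and
$u(r)$ and integrate in $r$. With (1), this gives the lower energy
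estimate in the original time.
\item We rescale time once, and record the dissipation bound as an
inequality between two points of the rescaled curve. The
Arzel\`a--Ascoli theorem then gives the limit and all its jump
transitions at once, hence the upper estimate.
\end{enumerate}
The energy is never differentiated along a curve. We need no
parameterized solutions, no minimization of the jump cost, and no weak
limits of velocities or measures.

Several ingredients are borrowed. The definitions and the
energy-dissipation arclength come from \cite{MRS12,MRS16}, and reading
off a BV curve from a rescaled one is as in \cite{MRS16,MR}. The
closedness statement in Lemma~\ref{le:slope} is from \cite{MRS13}.
Deducing a lower energy estimate from stability on a fine partition, and
then matching it with the upper one, is the classical scheme for
energetic solutions \cite{DFT,MRou}. For visco-energetic solutions,
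Minotti and Savar\'e \cite{MS} obtain the lower estimate by a
real-variable argument, which is the closest precedent for (1) and (2).
Step (1) plays the role of \cite[Thm.~1.2.5]{AGS}, with a different
proof. Finally, deriving a discrete energy inequality from the Euler
equation, without variational interpolants, is familiar for
$\lambda$-convex energies; see e.g.\ \cite{Mie}.

\subsubsection*{\bfseries Main results and plan of the paper}
Section~\ref{s:2} lists the assumptions and proves \eqref{eq:intro}.
In Section~\ref{s:3} we recall the solution concept and state
\textbf{Theorem~\ref{th:main}}, which is \cite[Thm.~3.9]{MRS16}, and its
time-discrete companion \textbf{Theorem~\ref{th:discrete}}, which is
\cite[Thm.~3.10]{MRS16}. Steps (1) and (2) occupy Section~\ref{s:4}.
Step (3) and the vanishing-viscosity limit are in
\S\,\ref{ss:comp}--\ref{ss:visc}. In \S\,\ref{ss:disc} we treat the
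discrete scheme, which gives existence without any appeal to the
existence theory for \eqref{eq:dne}.

\section{Setting and preliminary facts}\label{s:2}

\subsection{Assumptions on dissipation and energy}\label{ss:ass}
The hypotheses are those of \cite[\S\,2.1]{MRS16}, and they are in force
throughout. The space $V$ is a separable Banach space with the
Radon--Nikod\'ym property, so an absolutely continuous curve in $V$ is
a.e.\ differentiable and is the integral of its derivative. We fix $T>0$
and agree that $0\cdot\infty=0$.

\subsubsection*{\bfseries Dissipation}
\begin{enumerate}
\item[(D.1)] $\Psi:V\to[0,\infty)$ is continuous, convex and positively
$1$-homogeneous, and $\Psi(v)>0$ for $v\ne0$.
\item[(D.2)] $F\in\mathrm C^1([0,\infty))$ is convex, $F(0)=F'(0)=0$,
$F(r)>0$ for $r>0$, and $F'(r)\to\infty$ as $r\to\infty$.
\end{enumerate}
Thus $\Psi$ is subadditive, $\Psi\le C\|\cdot\|$, and
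$K^*:=\{z\in V^*:\la z,v\ra\le\Psi(v)\ \forall v\in V\}$ is bounded and
weakly$^*$ closed. The conjugate of a sum of continuous convex functions
is the inf-convolution of their conjugates. Hence $\Psi_\eps$ from
\eqref{eq:dne} satisfies
\begin{equation}\label{eq:conj}
 \Psi_\eps^*(\xi)=\eps^{-1}F^*\big(\operatorname{dist}(\xi,K^*)\big),
 \qquad F^*(s):=\sup_{r\ge0}\,(rs-F(r)).
\end{equation}
The function $F^*$ is nondecreasing, and it is positive on $(0,\infty]$
because $F'(0)=0$.

\subsubsection*{\bfseries Energy}
We are given $D\subset V$ and a lower semicontinuous (l.s.c.) functional
$\cE:[0,T]\times D\to\R$, extended by $+\infty$ for $u\notin D$. Its
Fr\'echet subdifferential $\partial\cE_t(u)$ is the set of $\zeta\in V^*$
with $\cE_t(v)\ge\cE_t(u)+\la\zeta,v-u\ra+o(\|v-u\|)$ as $v\to u$. For
every $E>0$ we assume:
\begin{enumerate}
\item[(E.1)] The set $D_E:=\{u\in D:\Psi(u)+\sup_t\cE_t(u)\le E\}$ is
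compact.
\item[(E.2)] For $u\in D$ the map $t\mapsto\cE_t(u)$ is differentiable on
$[0,T]$, with derivative $\cP_t(u)$. For $t\in(0,T)$ we have
$|\cP_t(u)|\le C_P(\Psi(u)+\cE_t(u))$, with a fixed constant $C_P$, and
$\cP_t$ is upper semicontinuous on $D_E$.
\item[(E.3)] There is an upper semicontinuous
$\omega^E:[0,T]\times D_E\times D_E\to\R$ with $\omega^E_t(u,u)=0$ such
that, for $t\in[0,T]$, $u,v\in D_E$ and $\zeta\in\partial\cE_t(u)$,
\[
 \cE_t(v)\ge\cE_t(u)+\la\zeta,v-u\ra
 -\omega^E_t(u,v)\min\{\Psi(v-u),\Psi(u-v)\}.
\]
\end{enumerate}
We take $C_P>0$; if $C_P=0$, the energy is autonomous and adding a
constant to it reduces to this case. Gronwall's lemma gives
\begin{equation}\label{eq:gronwall}
 0\le\Psi(u)+\cE_s(u)\le e^{C_P|t-s|}\big(\Psi(u)+\cE_t(u)\big).
\end{equation}
So every sublevel of $\Psi+\cE_t$ lies in some $D_E$. On $D_E$ the energy
is bounded and $C_PE$-Lipschitz in $t$, and $\cP$ is Borel, being a limit
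of difference quotients. In (E.3) we may replace $\omega^E_t(u,v)$ by
$\omega_E(\|v-u\|)$, where
\[
 \omega_E(\rho):=\max\{\omega^E_t(u,v):t\in[0,T],\ u,v\in D_E,\
 \|v-u\|\le\rho\}.
\]
This function is finite, nonnegative and nondecreasing, and by
compactness $\omega_E(\rho)\to0$ as $\rho\downarrow0$.

\subsection{Curves of finite $\Psi$-variation}
By (D.1), for every compact set $Z\subset V$,
\begin{equation}\label{eq:unif}
 \sup\{\|v-u\|:u,v\in Z,\ \Psi(v-u)\le\eta\}\to0
 \quad\text{as }\eta\downarrow0 .
\end{equation}
A curve $\teta$ in $D_E$ is \emph{$\Psi$-absolutely continuous} if
$\Psi(\teta(s)-\teta(r))\le\int_r^sm$ for all $r<s$ and some $m\in L^1$.
It is then continuous, by \eqref{eq:unif}. The least such $m$ is the
metric derivative
$\Psi[\teta'](r):=\lim_{h\downarrow0}h^{-1}\Psi(\teta(r+h)-\teta(r))$,
which exists a.e.\ \cite{AGS,RMS}.

We write $\Var_\Psi(u;[a,b])$ for the supremum of
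$\sum_i\Psi(u(t_i)-u(t_{i-1}))$ over the partitions of $[a,b]$. The curves
$u:[0,T]\to D_E$ of finite variation form the set $\BV([0,T];D_E,\Psi)$.
By \eqref{eq:unif} they have one-sided limits $u(t_\pm)\in D_E$, where
$u(0_-):=u(0)$ and $u(T_+):=u(T)$. The \emph{jump set} $\rmJ_u$, on which
$u(t_-),u(t),u(t_+)$ are not all equal, is countable. Put
$\Var_\Psi(u;(c,d)):=\sup_{c<r<s<d}\Var_\Psi(u;[r,s])$. Inserting nodes
close to $c$ and $d$ in a partition shows that
\begin{equation}\label{eq:open}
 \Var_\Psi(u;[c,d])=\Psi(u(c_+)-u(c))+\Var_\Psi(u;(c,d))
 +\Psi(u(d)-u(d_-)).
\end{equation}

\subsection{The distance from local stability}
With $\inf\emptyset=\infty$, set
\[
 \fre_t(u):=\inf\{\|\xi-z\|_*:\xi\in-\partial\cE_t(u),\ z\in K^*\},
 \qquad \frf_t(u;v):=\Psi(v)+\fre_t(u)\|v\|.
\]
By \eqref{eq:conj} and Young's inequality, every
$\xi\in-\partial\cE_t(u)$ satisfies
\begin{equation}\label{eq:young}
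 F^*(\fre_t(u))\le\eps\Psi_\eps^*(\xi),\qquad
 \frf_t(u;v)\le\Psi_\eps(v)+\Psi_\eps^*(\xi).
\end{equation}

\begin{lemma}\label{le:slope}
Let $E>0$.
\begin{enumerate}[\rm(a)]
\item If $(t_n,u_n)\to(t,u)$ in $[0,T]\times D_E$ and
$\zeta_n\in\partial\cE_{t_n}(u_n)$ converges weakly$^*$ to $\zeta$, then
$\zeta\in\partial\cE_t(u)$.
\item The function $\fre$ is l.s.c.\ on $[0,T]\times D_E$, and the
infimum defining it is attained when finite. In particular,
$\fre_t(u)=0$ if and only if $K^*+\partial\cE_t(u)\ni0$.
\item For $t\in[0,T]$ and $u,v\in D_E$,
\begin{equation}\label{eq:key}
 \cE_t(u)-\cE_t(v)\le\big(1+\omega_E(\|v-u\|)\big)\Psi(v-u)
 +\fre_t(u)\|v-u\|.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Take $E'\ge E$ such that $D_{E'}$ contains every $v$ with
$\|v-u\|\le1$ and $\cE_t(v)\le\cE_t(u)+\|\zeta\|_*$. For
$v\in D_{E'}\setminus\{u\}$, passing to the limit in (E.3) gives
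\[
 \cE_t(v)\ge\cE_t(u)+\la\zeta,v-u\ra-\omega_{E'}(2\|v-u\|)\Psi(v-u).
\]
For the other $v$ with $\|v-u\|\le1$, this holds without the last term.
Hence $\zeta\in\partial\cE_t(u)$.

(b) Let $(t_n,u_n)\to(t,u)$ and $\fre_{t_n}(u_n)\to m<\infty$. Choose
$\xi_n\in-\partial\cE_{t_n}(u_n)$ and $z_n\in K^*$ with
$\|\xi_n-z_n\|_*\to m$. Both sequences are bounded and $V$ is separable,
so along a subsequence they have weak$^*$ limits $\xi,z$. Then
$\xi\in-\partial\cE_t(u)$ by (a), $z\in K^*$, and $\|\xi-z\|_*\le m$.
This proves semicontinuity. A constant sequence $(t_n,u_n)$ gives
attainment.

(c) We may suppose $\fre_t(u)<\infty$. For an optimal pair $\xi,z$ we have
$\la\xi,v-u\ra\le\Psi(v-u)+\fre_t(u)\|v-u\|$. Now use (E.3) with
$\zeta=-\xi$.
\end{proof}

\section{BV solutions and the main results}\label{s:3}

\subsection{Jump cost and total variation}
The following notions are those of \cite[\S\,3.1]{MRS16}.

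\begin{definition}[Jump cost]
A curve $\teta:[a,b]\to V$ is \emph{admissible at time $t$} if it is
$\Psi$-absolutely continuous with values in some $D_E$, and is locally
absolutely continuous in $V$ on the relatively open set
$G:=\{r:\fre_t(\teta(r))>0\}$. We define $\Delta_t(x,y)\in[0,\infty]$ as
the infimum of
\begin{equation}\label{eq:cost}
 \int_a^b\Psi[\teta']\dd r+\int_G\fre_t(\teta)\|\dot\teta\|\dd r
\end{equation}
over the admissible curves from $x$ to $y$.
\end{definition}

An affine change of parameter does not affect \eqref{eq:cost}, so one may
take $[a,b]=[0,1]$. Clearly $\Delta_t(x,x)=0$ for $x\in D$, and the excess
$X_t(x,y):=\Delta_t(x,y)-\Psi(y-x)$ is nonnegative.

\begin{definition}[Total variation]
For $u\in\BV([0,T];D_E,\Psi)$ and $0\le a\le b\le T$,
\[
 \Var_\frf(u;[a,b]):=\Var_\Psi(u;[a,b])
 +\sum_{a<t\le b}X_t(u(t_-),u(t))+\sum_{a\le t<b}X_t(u(t),u(t_+)).
\]
\end{definition}

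This quantity is additive over adjacent intervals. For $c<d$ let
\[
 W(c,d):=\Delta_c(u(c),u(c_+))+\Var_\Psi(u;(c,d))+\Delta_d(u(d_-),u(d)).
\]
By \eqref{eq:open}, the sum of $W$ over a partition equals $\Var_\Psi$
plus the excesses at its nodes. Therefore
\begin{equation}\label{eq:sup}
 \Var_\frf(u;[a,b])=\sup\Big\{\sum_{i=1}^NW(t_{i-1},t_i):
 a=t_0<\dots<t_N=b\Big\}.
\end{equation}

\subsection{Existence and convergence theorems}

\begin{definition}[BV solutions]
A curve $u\in\BV([0,T];D_E,\Psi)$, for some $E>0$, is a \emph{BV
solution} if
\begin{align}
 &K^*+\partial\cE_t(u(t))\ni0
 &&\text{for all }t\in[0,T]\setminus\rmJ_u,
 \tag{S$_{\rm loc}$}\label{S}\\
 &\cE_t(u(t))+\Var_\frf(u;[0,t])=\cE_0(u(0))+\int_0^t\cP_r(u(r))\dd r
 &&\text{for all }t\in[0,T].
 \tag{E$_\frf$}\label{E}
\end{align}
\end{definition}

A \emph{viscous solution} is a pair
$(u,\xi)\in\AC([0,T];V)\times L^1(0,T;V^*)$, with values $u(t)\in D$,
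such that $\xi(t)\in\partial\Psi_\eps(\dot u(t))\cap(-\partial\cE_t(u(t)))$
a.e., $r\mapsto\cP_r(u(r))$ is integrable, and for all $t$
\begin{equation}\label{eq:edi}
 \cE_t(u(t))+\int_0^t\big(\Psi_\eps(\dot u)+\Psi_\eps^*(\xi)\big)\dd r
 \le\cE_0(u(0))+\int_0^t\cP_r(u(r))\dd r .
\end{equation}
The solutions considered in \cite{MRS16} satisfy \eqref{eq:edi} with
equality: see Thm.~2.4 there, whose energy identity is the starting point
of the proof of Thm.~3.9. We need only the inequality.

\begin{theorem}[Existence and vanishing-viscosity limit]\label{th:main}
Let $u_0\in D$.
\begin{enumerate}[\rm(i)]
\item There is a BV solution with $u(0)=u_0$.
\item Let $\eps_k\to0$, and let $(u_k,\xi_k)$ be viscous solutions for
$\eps=\eps_k$ with $u_k(0)\to u_0$ and $\cE_0(u_k(0))\to\cE_0(u_0)$. Then
there are $E>0$, a subsequence and a BV solution
$u\in\BV([0,T];D_E,\Psi)$ such that
\begin{gather}
 u_k(t)\to u(t)\ \text{ in }V,\qquad \cE_t(u_k(t))\to\cE_t(u(t))
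 \qquad\text{for all }t\in[0,T],\label{eq:conv1}\\
 \Var_\frf(u;[s,t])=\lim_k\int_s^t\frf_r(u_k;\dot u_k)\dd r
 =\lim_k\int_s^t\big(\Psi_{\eps_k}(\dot u_k)+\Psi_{\eps_k}^*(\xi_k)\big)\dd r
 \label{eq:conv2}
\end{gather}
for all $0\le s<t\le T$. In particular, every pointwise limit of a
subsequence of $(u_k)$ is a BV solution.
\end{enumerate}
\end{theorem}

\begin{remark}
In the statement of \cite[Thm.~3.9]{MRS16}, the last term of
\eqref{eq:conv2} is printed with $-\xi_k$, although the proof has $\xi_k$.
The middle term is written there as $\lim_k\Var_\frf(u_k;[s,t])$. It has
to be read as the $\frf$-length of $u_k$, as above. Indeed, for continuous
curves $\Var_\frf$ is just $\Var_\Psi$, and with that meaning the identity
fails. Take $V=\R$, $\Psi=|\cdot|$, $F(r)=r^2/2$, $\cE_t(u)=u^2/2$ and
$u_\eps(t)=1+e^{-t/\eps}$. Then $\Var_\Psi(u_\eps;[0,T])\to1$, whereas
$\Var_\frf(u;[0,T])=\Delta_0(2,1)=3/2$.
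\end{remark}

For the discrete scheme, take a partition $0=t_0<\dots<t_N=T$ with steps
$\tau_n:=t_n-t_{n-1}$ and mesh $\tau:=\max_n\tau_n$. Given $U^0\in D$,
choose
\begin{equation}\label{eq:scheme}
 U^n\in\operatorname*{Argmin}_{U\in V}
 \Big\{\tau_n\Psi_\eps\Big(\frac{U-U^{n-1}}{\tau_n}\Big)+\cE_{t_n}(U)\Big\},
 \qquad n=1,\dots,N.
\end{equation}
Minimizers exist, since the functional is bounded below by
$\Psi+\cE_{t_n}-\Psi(U^{n-1})$ and so has compact sublevels. Let
$\bar u(0):=U^0$ and $\bar u:=U^n$ on $(t_{n-1},t_n]$.

\begin{theorem}[Limit of the discrete scheme]\label{th:discrete}
Consider a sequence of solutions of \eqref{eq:scheme}, with viscosities
$\eps_k\to0$ and meshes $\tau^{(k)}$ such that $\tau^{(k)}/\eps_k\to0$.
Suppose that $U^0_k\to u_0\in D$ and $\cE_0(U^0_k)\to\cE_0(u_0)$. Then
there are a subsequence and a BV solution $u$ such that
$\bar u_k(t)\to u(t)$ and $\cE_t(\bar u_k(t))\to\cE_t(u(t))$ for all
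$t\in[0,T]$. The piecewise affine interpolants converge pointwise to $u$
as well.
\end{theorem}

Both theorems are proved in Section~\ref{s:5}.

\section{Lower energy estimates}\label{s:4}

\subsection{Along a jump transition}

\begin{proposition}\label{pr:jump}
For all $t\in[0,T]$ and $x,y\in D$ we have
$\cE_t(x)-\cE_t(y)\le\Delta_t(x,y)$.
\end{proposition}

\begin{proof}
Let $\teta$ be an admissible curve from $x$ to $y$, with values in $D_E$
and finite cost \eqref{eq:cost}. Write $L(r,s)$ for the cost of its
restriction to $[r,s]$. The functions $e(r):=\cE_t(\teta(r))$ and
$\fre(r):=\fre_t(\teta(r))$ are l.s.c. If $\fre\ge m$ on $(r,s)$ for some
$m\in(0,\infty]$, then $\teta$ is locally absolutely continuous there, so
\begin{equation}\label{eq:length}
 m\,\|\teta(s)-\teta(r)\|\le\int_r^s\fre\,\|\dot\teta\|.
\end{equation}

Fix $\lambda>1$. By uniform continuity we can cut the parameter interval
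into finitely many pieces $[a,b]$, on each of which \eqref{eq:key} gives
\begin{equation}\label{eq:two}
 e(r)-e(s)\le\lambda\Psi(\teta(s)-\teta(r))+\fre(r)\|\teta(s)-\teta(r)\|,
 \qquad a\le r\le s\le b.
\end{equation}
It suffices to prove $e(a)-e(b)\le\lambda L(a,b)$ for each piece, since we
can then add up and let $\lambda\downarrow1$.

Suppose first that $\fre(a)<\infty$, and put $r_0:=a$. As long as $r_j<b$
and $\fre(r_j)>0$, let $r_{j+1}$ be the first $r\in[r_j,b]$ with
$\fre(r)\le\fre(r_j)/\lambda$, or $b$ if there is none. A first such point
exists because $\fre$ is l.s.c. On $(r_j,r_{j+1})$ we have
$\fre>\fre(r_j)/\lambda$, so \eqref{eq:length} and \eqref{eq:two} give
\[
 e(r_j)-e(r_{j+1})\le\lambda L(r_j,r_{j+1}).
\]
Adding these inequalities, and using \eqref{eq:two} once more between
$r_j$ and $b$, we get
\[
 e(a)-e(b)\le\lambda L(a,b)+\fre(r_j)\|\teta(b)-\teta(r_j)\|
 \qquad\text{for every }j.
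\]
If the construction stops at $r_j$, the last term is zero. If it never
stops, then $\fre(r_j)\le\lambda^{-j}\fre(a)$ and the last term tends to
zero.

Now let $\fre(a)=\infty$. Let $a'$ be the infimum of the $r\in[a,b]$ with
$\fre(r)<\infty$, or $b$ if there is none. Then $\teta(a')=\teta(a)$, by
\eqref{eq:length} with $m=\infty$. If $a'=b$ we are done. Otherwise take
$a_n\to a'$ in $[a',b)$ with $\fre(a_n)<\infty$. The first case gives
\[
 e(a)=e(a')\le\liminf_ne(a_n)\le e(b)+\lambda L(a,b).\qedhere
\]
\end{proof}

\subsection{Along a locally stable curve}

\begin{proposition}\label{pr:lower}
If $u\in\BV([0,T];D_E,\Psi)$ satisfies \eqref{S}, then for all $t\in[0,T]$
\[
 \cE_0(u(0))+\int_0^t\cP_r(u(r))\dd r\le\cE_t(u(t))+\Var_\frf(u;[0,t]).
\]
\end{proposition}

\begin{proof}
Fix $\lambda>1$, and $\delta>0$ with $1+\omega_E(\delta)\le\lambda$. Since
$u$ has one-sided limits everywhere, there is a partition of $[0,t]$ such
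that $u$ oscillates by at most $\delta$ on each of its open intervals. Let
$(c,d)$ be one of them, and consider the bounded Borel function
\[
 g(r):=\cE_r(u(r))+\lambda\Var_\Psi(u;[0,r]).
\]
If $c<r-h<r<d$ and $r-h\notin\rmJ_u$, then \eqref{S} and \eqref{eq:key}
give
\[
 \cE_{r-h}(u(r-h))-\cE_{r-h}(u(r))\le\lambda\Var_\Psi(u;[r-h,r]).
\]
Equivalently, $\cE_r(u(r))-\cE_{r-h}(u(r))\le g(r)-g(r-h)$. Divide by $h$
and integrate in $r$:
\begin{equation}\label{eq:avg}
 \int_{c+h}^d\frac{\cE_r(u(r))-\cE_{r-h}(u(r))}h\dd r
 \le\frac1h\int_{d-h}^dg\dd r-\frac1h\int_c^{c+h}g\dd r .
\end{equation}
As $h\downarrow0$, the left-hand side tends to $\int_c^d\cP_r(u(r))\dd r$
by dominated convergence. On the right-hand side we have
$\liminf_{r\downarrow c}\cE_r(u(r))\ge\cE_c(u(c_+))$ by semicontinuity. For
$r\in(c,d)\setminus\rmJ_u$, inequality \eqref{eq:key} also gives
\[
 \cE_r(u(r))\le\cE_r(u(d_-))+\lambda\Psi(u(d_-)-u(r)),
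\]
and this bound tends to $\cE_d(u(d_-))$ as $r\uparrow d$. So
\eqref{eq:avg} yields
\[
 \cE_c(u(c_+))+\int_c^d\cP_r(u(r))\dd r
 \le\cE_d(u(d_-))+\lambda\Var_\Psi(u;(c,d)).
\]
Applying Proposition~\ref{pr:jump} at $c$ and at $d$, we obtain
\[
 \cE_c(u(c))+\int_c^d\cP_r(u(r))\dd r\le\cE_d(u(d))+\lambda W(c,d).
\]
Sum over the partition, use \eqref{eq:sup}, and let $\lambda\downarrow1$.
\end{proof}

\section{Proofs of the convergence theorems}\label{s:5}

\subsection{Compactness and the upper estimate}\label{ss:comp}
To treat both theorems together, we allow the energy to be evaluated
slightly off the curve. We consider curves $u_k\in\AC([0,T];V)$ with values
in a fixed compact set, and Borel maps
$(\bar t_k,\bar u_k):[0,T]\to[0,T]\times D_E$, such that
\begin{equation}\label{eq:close}
 \sup_{t\in[0,T]}\big(|\bar t_k(t)-t|+\|\bar u_k(t)-u_k(t)\|\big)\to0 .
\end{equation}
For viscous solutions, simply $\bar t_k(t)=t$ and $\bar u_k=u_k$. Set
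\[
 \fre_k(t):=\fre_{\bar t_k(t)}(\bar u_k(t)),\qquad
 \ell_k(t):=\int_0^t\big(\Psi(\dot u_k)+\fre_k\|\dot u_k\|\big)\dd r .
\]

\begin{proposition}\label{pr:comp}
Suppose that $\sup_k\ell_k(T)<\infty$ and $\int_0^TF^*(\fre_k)\dd t\to0$.
Then, along a subsequence, $u_k\to u$ and $\ell_k\to\ell$ pointwise on
$[0,T]$. The limit $u$ belongs to $\BV([0,T];D_E,\Psi)$ and satisfies
\eqref{S}, and
\[
 \Var_\frf(u;[0,t])\le\ell(t)\qquad\text{for all }t\in[0,T].
\]
\end{proposition}

\begin{proof}
\emph{Compactness.}
Let $\sigma_k(t):=t+\ell_k(t)$ and $S:=\sup_k\sigma_k(T)$. Let
$\sft_k:[0,S]\to[0,T]$ be the inverse of $\sigma_k$, extended by the value
$T$, and let $\sfu_k:=u_k\circ\sft_k$. The maps $\sft_k$ are nondecreasing
and $1$-Lipschitz. For $0\le a<b\le S$, the definition of $\ell_k$ gives
\begin{equation}\label{eq:pairk}
 \Psi(\sfu_k(b)-\sfu_k(a))
 +\Big(\inf_{[a,b]}\fre_k\circ\sft_k\Big)\|\sfu_k(b)-\sfu_k(a)\|\le b-a .
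\end{equation}
By \eqref{eq:unif} the $\sfu_k$ are equicontinuous. The theorems of
Arzel\`a--Ascoli and Helly provide a subsequence along which
$(\sft_k,\sfu_k)\to(\sft,\sfu)$ uniformly and $\ell_k\to\ell$ pointwise.
By \eqref{eq:close}, the maps $(\bar t_k,\bar u_k)\circ\sft_k$ also
converge uniformly to $(\sft,\sfu)$, so $\sfu$ takes values in $D_E$. With
$\sigma(t):=t+\ell(t)$ we get, for every $t$,
\[
 u_k(t)=\sfu_k(\sigma_k(t))\to\sfu(\sigma(t))=:u(t),\qquad
 \sft(\sigma(t))=t .
\]
Passing to the limit in $\Psi(u_k(s)-u_k(r))\le\ell_k(s)-\ell_k(r)$ shows
that
\begin{equation}\label{eq:varl}
 \Var_\Psi(u;[r,s])\le\ell(s)-\ell(r)\qquad\text{for }r<s .
\end{equation}

\emph{Local stability.}
Along a further subsequence $F^*(\fre_k)\to0$ a.e., and hence
$\fre_k\to0$ a.e. Since $\fre$ is l.s.c., $\fre_t(u(t))=0$ for a.e.\ $t$.
For the same reason this extends to every continuity point of $u$. This is
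\eqref{S}.

\emph{Jumps.}
An l.s.c.\ function has an l.s.c.\ minimum along uniformly converging
curves, as one sees by following almost minimizing points. So
\eqref{eq:pairk} passes to the limit:
\begin{equation}\label{eq:pair}
 \Psi(\sfu(b)-\sfu(a))
 +\Big(\min_{s\in[a,b]}\fre_{\sft(s)}(\sfu(s))\Big)\|\sfu(b)-\sfu(a)\|
 \le b-a .
\end{equation}
Fix $t$. Since $\sft$ and $\sfu$ are continuous and $\sft$ is monotone, we
have $u(t_\pm)=\sfu(\sigma(t_\pm))$, and $\sft\equiv t$ on
$I:=[\sigma(t_-),\sigma(t_+)]$. By \eqref{eq:pair}, $\Psi[\sfu']\le1$ a.e.,
and $\sfu$ is locally Lipschitz in $V$ on
$G:=\{s\in I:\fre_t(\sfu(s))>0\}$. Thus $\sfu|_I$ is admissible at time
$t$.

Let $a\in G$ be an interior point of $I$ at which $\sfu$ is
differentiable. Divide \eqref{eq:pair} by $b-a$ and let $b\downarrow a$.
The minimum tends to $\fre_t(\sfu(a))$ by semicontinuity, so
\[
 \Psi(\dot\sfu(a))+\fre_t(\sfu(a))\|\dot\sfu(a)\|\le1 .
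\]
The cost \eqref{eq:cost} of $\sfu$ on a subinterval of $I$ is therefore at
most the length of that subinterval. In particular,
\[
 \Delta_t(u(t_-),u(t))\le\ell(t)-\ell(t_-),\qquad
 \Delta_t(u(t),u(t_+))\le\ell(t_+)-\ell(t).
\]
With \eqref{eq:varl} this gives $W(c,d)\le\ell(d)-\ell(c)$ for all $c<d$,
and \eqref{eq:sup} concludes the proof.
\end{proof}

\subsection{The vanishing-viscosity limit}\label{ss:visc}
We keep the notation and the assumption \eqref{eq:close}.

\begin{proposition}\label{pr:limit}
Let $\eps_k\to0$ and $u_k(0)\to u_0$. Let $\xi_k\in L^1(0,T;V^*)$ satisfy
$\xi_k\in-\partial\cE_{\bar t_k}(\bar u_k)$ a.e., and set
\[
 N_k(t):=\int_0^t\big(\Psi_{\eps_k}(\dot u_k)+\Psi_{\eps_k}^*(\xi_k)\big)\dd r .
\]
Suppose that there are numbers $\eta_k\to0$ and Borel maps
$\underline u_k:[0,T]\to D_E$, with $\underline u_k-u_k\to0$ pointwise,
such that for all $t$
\begin{equation}\label{eq:approx}
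 \cE_t(\bar u_k(t))+N_k(t)\le\cE_0(u_0)
 +\int_0^t\cP_r(\underline u_k(r))\dd r+\eta_k .
\end{equation}
Then a subsequence of $(u_k)$ converges pointwise to a BV solution $u$, and
for all $t$
\[
 \cE_t(\bar u_k(t))\to\cE_t(u(t)),\qquad
 \lim_k\ell_k(t)=\lim_kN_k(t)=\Var_\frf(u;[0,t]).
\]
\end{proposition}

\begin{proof}
By \eqref{eq:approx}, $N_k(T)\le C$. By \eqref{eq:young}, $\ell_k\le N_k$
and $\int_0^TF^*(\fre_k)\dd t\le C\eps_k$. So Proposition~\ref{pr:comp}
applies, and its limit has $u(0)=u_0$. For every $t$,
\begin{align*}
 \cE_t(u(t))+\Var_\frf(u;[0,t])
 &\le\liminf_k\cE_t(\bar u_k(t))+\lim_k\ell_k(t)\\
 &\le\limsup_k\big(\cE_t(\bar u_k(t))+N_k(t)\big)\\
 &\le\cE_0(u_0)+\int_0^t\cP_r(u(r))\dd r\\
 &\le\cE_t(u(t))+\Var_\frf(u;[0,t]).
\end{align*}
The third inequality follows from \eqref{eq:approx}, the upper
semicontinuity in (E.2) and Fatou's lemma. The fourth is
Proposition~\ref{pr:lower}. Equality thus holds throughout, which proves
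\eqref{E}. Moreover,
\[
 \liminf_k\cE_t(\bar u_k(t))\ge\cE_t(u(t)),\qquad
 \liminf_kN_k(t)\ge\ell(t)\ge\Var_\frf(u;[0,t]),
\]
while the upper limit of $\cE_t(\bar u_k(t))+N_k(t)$ equals the sum of the
two lower bounds. This forces the stated convergences.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}\,\textup{(ii)}]
Let $w_k(t):=\Psi(u_k(t))+\cE_t(u_k(t))$. Since
$\Psi(u_k(t))\le\Psi(u_k(0))+\int_0^t\Psi(\dot u_k)\dd r$, inequality
\eqref{eq:edi} gives
\[
 w_k(t)\le y_k(t):=w_k(0)+\int_0^t|\cP_r(u_k(r))|\dd r .
\]
By (E.2), $\dot y_k\le C_Py_k$, so $w_k\le e^{C_PT}w_k(0)$. The numbers
$w_k(0)$ are bounded, so by \eqref{eq:gronwall} all the $u_k$ take values in
one set $D_E$. Now \eqref{eq:edi} is \eqref{eq:approx} with
$\bar t_k(t)=t$ and $\bar u_k=\underline u_k=u_k$.
Proposition~\ref{pr:limit} gives \eqref{eq:conv1}, and \eqref{eq:conv2} for
$s=0$. The general case follows by additivity.
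\end{proof}

\subsection{The discrete scheme and existence}\label{ss:disc}
We need the Euler equation for \eqref{eq:scheme}, called the variational
sum rule in \cite{MRS13}. We prove it by the usual penalization method, in
a form that requires no smoothness of the norm of $V$.

\begin{lemma}\label{le:euler}
Let $\psi:V\to\R$ be convex and Lipschitz on bounded sets. If $U\in D$
minimizes $\cE_t+\psi$, then
$\partial\psi(U)\cap(-\partial\cE_t(U))\ne\emptyset$.
\end{lemma}

\begin{proof}
Let $B$ be the closed unit ball centred at $U$. Let $a_j$ be continuous
affine functions supporting $\psi$ at the points of a dense sequence in
$B$. Let $z_j\in V^*$ be unit functionals that separate points. Put
\[
 \psi_m:=\frac1m\log\sum_{j\le m}e^{ma_j},\qquad
 q(v):=\sum_{j\ge1}2^{-j}\la z_j,v-U\ra^2 .
\]
These functions are convex and of class $\mathrm C^1$. The $\psi_m$ are
equi-Lipschitz, and they converge to $\psi$ pointwise on $B$, because
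$0\le\psi_m-\max_{j\le m}a_j\le m^{-1}\log m$.

Let $U_m$ minimize $\cE_t+\psi_m+q$ on $B$. Comparison with $U$ shows that
the $U_m$ lie in a fixed $D_E$, and that every cluster point $U'$ satisfies
$(\cE_t+\psi+q)(U')\le(\cE_t+\psi)(U)$. Hence $q(U')=0$, and so $U_m\to U$.
For large $m$ the point $U_m$ is interior to $B$, whence
\[
 -\mathrm D\psi_m(U_m)-\mathrm Dq(U_m)\in\partial\cE_t(U_m).
\]
We have $\mathrm Dq(U_m)\to0$, and a subsequence of $\mathrm D\psi_m(U_m)$
has a weak$^*$ limit $\xi$. By Lemma~\ref{le:slope}(a),
$-\xi\in\partial\cE_t(U)$. The subgradient inequality for $\psi_m$ gives in
the limit $\psi(v)\ge\psi(U)+\la\xi,v-U\ra$ for $v\in B$. By convexity,
$\xi\in\partial\psi(U)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:discrete}]
We omit the index $k$ where possible; the constants $C,E$ do not depend on
it. Let $V^n:=(U^n-U^{n-1})/\tau_n$. Testing \eqref{eq:scheme} with
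$U^{n-1}$ gives
\begin{equation}\label{eq:test}
 \cE_{t_n}(U^n)+\tau_n\Psi_\eps(V^n)\le\cE_{t_n}(U^{n-1}).
\end{equation}
By \eqref{eq:gronwall}, the quantity $\Psi(U^n)+\cE_{t_n}(U^n)$ therefore
grows at most by the factor $e^{C_P\tau_n}$ at step $n$. So all the $U^n$
lie in one set $D_E$, and summing \eqref{eq:test} gives
$\sum_n\tau_n\Psi_\eps(V^n)\le C$.

The ratio $F(r)/r$ is nondecreasing. If $\|U^n-U^{n-1}\|\ge\delta>0$, it
follows that
\[
 C\ge\frac{\tau_n}\eps F(\eps\|V^n\|)
 \ge\frac\tau\eps F\Big(\frac{\eps\delta}\tau\Big).
\]
The right-hand side tends to infinity as $\tau/\eps\to0$. Hence
$d_k:=\max_n\|U^n-U^{n-1}\|\to0$.

Lemma~\ref{le:euler} provides
$\xi^n\in\partial\Psi_\eps(V^n)\cap(-\partial\cE_{t_n}(U^n))$. In
particular $\la\xi^n,V^n\ra=\Psi_\eps(V^n)+\Psi_\eps^*(\xi^n)$, and (E.3)
with $u=U^n$, $v=U^{n-1}$ reads
\begin{equation}\label{eq:step}
 \cE_{t_n}(U^n)+\tau_n\big(\Psi_\eps(V^n)+\Psi_\eps^*(\xi^n)\big)
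 \le\cE_{t_n}(U^{n-1})+\omega_E(d_k)\,\tau_n\Psi(V^n).
\end{equation}

Let $u_k$ be the piecewise affine interpolant. It takes values in the
closed convex hull of $D_E$, which is compact. On $(t_{n-1},t_n]$ set
\[
 (\bar t_k,\bar u_k,\underline u_k,\xi_k):=(t_n,U^n,U^{n-1},\xi^n),
\]
with $\bar t_k(0):=0$ and $\underline u_k(0):=U^0$. Then \eqref{eq:close}
holds, and $\|\underline u_k-u_k\|\le d_k$. In \eqref{eq:step} write
\[
 \cE_{t_n}(U^{n-1})=\cE_{t_{n-1}}(U^{n-1})
 +\int_{t_{n-1}}^{t_n}\cP_r(U^{n-1})\dd r
\]
and sum over $n$. Since $|\cP|\le C_PE$ on $D_E$, we obtain
\eqref{eq:approx} for all $t$, with
\[
 \eta_k=|\cE_0(U^0_k)-\cE_0(u_0)|+C\omega_E(d_k)+2C_PE\,\tau^{(k)}\to0 .
\]
Proposition~\ref{pr:limit} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}\,\textup{(i)}]
Apply Theorem~\ref{th:discrete} with $U^0_k=u_0$, $\eps_k=1/k$, and uniform
steps of size $T/k^2$.
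\end{proof}

\end{document}
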